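\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{General Setting}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sV}{\mathscr V}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
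\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title{Structure of klt varieties with nef anticanonical divisor:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:}
Let $(X,\Delta)$ be a projective klt pair with $-(K_X+\Delta)$ nef. We give a short proof of two theorems of J.~Wang:
\begin{itemize}
\item the Albanese map of $X$ is a locally constant fibration;
\item when $X_{\reg}$ is simply connected, $X$ is the product of a rationally connected variety and a variety with trivial canonical divisor.
\end{itemize}
All the positivity we need is contained in one estimate, which we derive directly from the Kawamata--Viehweg vanishing theorem. The product decomposition is then read off from a Segre embedding. Singular Hermitian metrics, extension theorems and foliations are not used.

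\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

All varieties are defined over $\CC$. Two fibrations are attached to every projective variety, the Albanese map and the maximal rationally connected (MRC) fibration, and semipositivity of the curvature tends to make both of them rigid. For manifolds with nef tangent bundle this was studied in \cite{DPS94}. For projective manifolds with nef anticanonical bundle, the structure of the two fibrations was determined by Cao \cite{Cao19} and Cao--H\"oring \cite{CH19}, after the work of \cite{Zha05,LTZZ10}.

J.~Wang \cite{Wan20} extended these results to singular varieties. In his terminology, a normal projective variety $X$ is of \emph{semi-Fano type} if $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is nef for some effective $\QQ$-divisor $\Delta$. The purpose of this article is to give a simpler proof of his two main theorems.

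\begin{mainthm}[{\cite[Theorem A]{Wan20}}]\label{thmA}
If $X$ is of semi-Fano type, then $\alb_X\colon X\dashrightarrow\Alb_X$ is a morphism and a locally constant fibration. That is, there are a connected projective variety $F$ and a representation $\pi_1(\Alb_X)\to\Aut(F)$ such that
\[
X\simeq(\CC^q\times F)/\pi_1(\Alb_X)\quad\text{over }\Alb_X,
\]
where $\CC^q$ is the universal cover of $\Alb_X$ and the action is diagonal.
\end{mainthm}

\begin{mainthm}[{\cite[Theorem B]{Wan20}}]\label{thmB}
If $X$ is of semi-Fano type and $\pi_1(X_{\reg})=\{1\}$, then $X\simeq F\times Z$, where $F$ is rationally connected, $K_Z\sim0$, and the projection to $Z$ is the MRC fibration.
\end{mainthm}

The proof in \cite{Wan20} starts with the birational geometry of the fibration, following \cite{Zha05,LTZZ10}. It then combines the positivity of singular metrics on direct images, an Ohsawa--Takegoshi type theorem and a criterion for numerical flatness. For Theorem~\ref{thmB} it goes on to split the tangent sheaf, integrates the splitting by Druel's theory of singular foliations \cite{Dru21}, and descends the product from a terminal model. The later and more general structure theorems of \cite{MW21,MWWZ25}, which we do not reprove, also rest on analytic positivity and on foliations. On the algebraic side, Patakfalvi and Zdanowicz \cite[Appendix A]{PZ19} proved that $\alb_X$ is isotrivial when $X$ is $\QQ$-factorial, and Ejiri \cite{Eji23} treated morphisms in positive characteristic. Y.~Zhang \cite{Zha26} gave a Tannakian proof that numerical flatness implies local constancy; over $\CC$ he takes the numerical flatness from \cite{MW21}.

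We keep the guiding idea of \cite{Cao19,CH19,Wan20}: suitably normalized direct images of a polarization are flat, and are trivial in the simply connected case. The simplifications are the following.
\begin{itemize}
\item Given a fibration $\psi\colon X\dashrightarrow Y$ and a polarization $H$, we take the direct image $\sE_a$ of $aH$ from an open subset of $X$ on which $\psi$ is flat and whose complement has codimension at least $2$. There are then no exceptional divisors to keep track of, and $\QQ$-factoriality plays no role.
\item Put $\mu_b=c_1(\sE_b)/\rk\sE_b$. Proposition~\ref{prop-main} states that for all $a,b>0$ there is $\varepsilon>0$ with
\[
\sE_a\succcurlyeq\frac ab\,\mu_b+\frac1\varepsilon K_Y,
\]
where $\succcurlyeq$ is a twisted form of weak positivity. This one inequality gives the positivity of the normalized direct images, the linearity of their slopes, and the information on $K_Y$ for which \cite{Zha05} is usually needed. We prove it by a single application of the vanishing theorem on a fibre product. No information on multiple fibres is required.
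\item The passage from positivity to flatness is reduced to Simpson's theorem by a count of sections on a surface (Proposition~\ref{prop-flat}).
\item In Theorem~\ref{thmB}, triviality of the direct images writes a very ample complete linear system on $X$ as a tensor product. Hence $X$ lies in a Segre variety, and a dimension count shows that it is the product of its two projections. This replaces the splitting of the tangent sheaf, the foliation theory and the descent.
\end{itemize}

The fibre product trick, the determinant section and the device of improving a lower bound by iteration are due to Viehweg and Esnault--Viehweg; see \cite{Vie83}, \cite{EV90} and \cite[Chapter 6]{Vie95}. The determinant section was brought to the present problem in \cite{Cao19}, following \cite{CP17}. What we add is to run these devices simultaneously, on the open fibration, while retaining the term $K_Y$. Apart from classical facts, we quote Simpson's theorem and, for Theorem~\ref{thmB} only, the basic properties of the MRC fibration and the existence of terminal models. These are also used in \cite{Wan20}.

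Section~\ref{sec-prelim} contains the facts on reflexive sheaves that we need, and \S\ref{sec-pos} the main estimate. Theorems~\ref{thmA} and~\ref{thmB} are deduced, independently of each other, in \S\ref{sec-alb} and \S\ref{sec-mrc}.

\section{Preliminary results}\label{sec-prelim}

An open subset of a variety is \emph{big} if its complement has codimension at least $2$. Removing a closed subset of codimension at least $2$ from a normal variety does not change the sections of a reflexive sheaf, and the preimage of a big open subset under a flat morphism is big. A sheaf is \emph{generically generated} if its global sections span its generic stalk. On a normal projective variety of dimension $n$ with an ample divisor $A$, we write $\deg D=D\cdot A^{n-1}$.

\subsection{Weakly positive sheaves}

We use the following variant of Viehweg's weak positivity.

\begin{defn}
Let $T$ be a smooth quasi-projective variety with an ample divisor $A$. Let $\sE$ be a nonzero vector bundle and $\theta$ a $\QQ$-divisor on $T$. We write $\sE\succcurlyeq\theta$ if, for every rational $\delta>0$, the bundle
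\[
\sE^{\otimes s}\bigl(s(\delta A-\theta)\bigr)
\]
is generically generated for all sufficiently divisible $s>0$. We call $\sE$ \emph{balanced} if $\sE\succcurlyeq0$ and $(\det\sE)^{-1}\succcurlyeq0$. For a reflexive sheaf on a normal variety, these notions refer to any smooth big open subset on which the sheaf is locally free.
\end{defn}

\begin{lemma}\label{lem-basic}
Let $\sE$ be a nonzero reflexive sheaf on a smooth quasi-projective variety $T$.
\begin{itemize}
\item[\rm(a)] The relation $\sE\succcurlyeq\theta$ does not depend on $A$. It is preserved by flat pullback to a smooth quasi-projective variety.
\item[\rm(b)] If $\sE\succcurlyeq\theta$, then $\det\sQ\succcurlyeq(\rk\sQ)\theta$ for every nonzero torsion-free quotient $\sQ$ of $\sE$. If moreover $T$ is big in a normal projective variety, then $\deg\sQ\ge(\rk\sQ)\deg\theta$. In particular, a balanced sheaf on a normal projective variety is semistable of degree $0$.
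\item[\rm(c)] Suppose that $T$ is open in a smooth projective variety $Y$, and consider $\QQ$-divisors on $Y$. Then $\sE\succcurlyeq\theta_0$ for some $\theta_0$. If $\sE\succcurlyeq\theta_j$ for all $j$ and $\theta_j-\theta$ converges in $N^1(Y)_{\mathbb R}$ to a pseudoeffective class, then $\sE\succcurlyeq\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For any divisor $A'$, the divisor $cA-A'$ has a nonzero section for some $c>0$. So the condition formulated with $A'$, ample or not, implies the condition formulated with $A$. Both claims follow.

(b) Generic generation passes to quotients and tensor powers, and $\det\sQ$ is a quotient of $\sE^{\otimes\rk\sQ}$ on a big open subset. For the degrees, use that effective divisors have nonnegative degree and let $\delta\to0$.

(c) Take $A$ ample on $Y$. A coherent extension of $\sE$ to $Y$ is globally generated after a twist by some $cA$, so $\sE\succcurlyeq-cA$. For the second claim write
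\[
2\delta A-\theta=(\delta A-\theta_j)+(\delta A+\theta_j-\theta),
\]
and note that the last term is a big divisor for $j\gg0$.
\end{proof}

Let $\sV$ be a balanced sheaf on a normal projective variety of dimension at least $2$, and let $T'$ be a very general member of a very ample linear system. By Bertini, $T'$ is normal and $\sV|_{T'}$ is reflexive. Moreover $\sV|_{T'}$ is balanced, because $T'$ meets each of the countably many open sets on which the bundles in the definition are generated.

\subsection{Flatness and triviality of balanced sheaves}

\begin{thm}[{Simpson \cite[Theorem 2; Corollary 3.10 and the discussion following it]{Sim92}}]\label{thm-simpson}
Let $T$ be a smooth projective variety of dimension $n$ with an ample divisor $A$. Consider the slope semistable reflexive sheaves $\sV$ on $T$ such that $\ch_1(\sV)\cdot A^{n-1}=0$ and, if $n\ge2$, $\ch_2(\sV)\cdot A^{n-2}=0$. They are locally free, and their class is closed under tensor products. They carry canonical flat holomorphic connections, which are compatible with tensor products and for which every $\sO_T$-linear map is parallel.
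\end{thm}

The next statement is known in several forms \cite{CH19,CCM21,HIM22,Wu20}; we give a direct proof. Related asymptotic estimates for symmetric powers appear in \cite[\S1]{Lan26}.

\begin{prop}\label{prop-flat}
A balanced reflexive sheaf $\sV$ on a smooth projective variety $T$ satisfies the hypotheses of Theorem~\ref{thm-simpson}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-basic}(b) only the condition on $\ch_2$ has to be checked. Cutting by very general hyperplanes, we may assume that $T$ is a surface, so that $\sV$ is a vector bundle. Let $r$ be its rank and $c_1,c_2$ its Chern classes. Let $\xi$ be the tautological class on $\PP(\sV)$, and choose an integer $k>0$ such that $\xi+kA$ is ample.

Fix a rational $\delta>0$. For sufficiently divisible $s$ the bundle $(\Sym^s\sV)(s\delta A)$ is generically generated, so it contains a trivial subsheaf of full rank. Therefore
\[
h^0\bigl(\PP(\sV),\,s(\xi+(k+\delta)A)\bigr)\ \ge\ \binom{s+r-1}{r-1}\,h^0(T,skA).
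\]
We have $\xi^{r+1}=c_1^2-c_2$ and $\xi^r\cdot A=c_1\cdot A=0$. Comparing the coefficients of $s^{r+1}/(r+1)!$ gives
\[
c_1^2-c_2+\binom{r+1}{2}(k+\delta)^2A^2\ \ge\ \binom{r+1}{2}k^2A^2.
\]
Letting $\delta\to0$ we get $c_2\le c_1^2$. As $\sV$ is semistable, Bogomolov's inequality gives $c_2\ge\frac{r-1}{2r}c_1^2$, so $c_1^2\ge0$. The Hodge index theorem gives $c_1^2\le0$. Hence $c_1^2=c_2=0$.
\end{proof}

The following consequence is proved by cutting down to a simply connected surface, as in \cite{CH19,Wan20}.

\begin{cor}\label{cor-trivial}
Let $T$ be a normal projective variety which is smooth in codimension $2$ and has $\pi_1(T_{\reg})=\{1\}$. Then every balanced reflexive sheaf $\sV$ on $T$ is trivial.
\end{cor}

\begin{proof}
If $\dim T\le2$, then $T$ is smooth and $\sV$ is flat by Proposition~\ref{prop-flat}, hence trivial.

Let $\dim T\ge3$. Since $\sV$ has depth at least $2$ at closed points, $H^1(T,\sV(-kA))=0$ for $k\gg0$, by the lemma of Enriques--Severi--Zariski \cite[Exp.~XII]{SGA2}. A very general $T'\in|kA|$ is normal and smooth in codimension $2$. Its smooth locus is simply connected, by the Lefschetz theorem for the smooth quasi-projective variety $T_{\reg}$ \cite[Theorem 1.1.3]{HL85}. By induction $\sV|_{T'}$ is trivial.

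A trivialization lifts to a map $\sO_T^{\oplus\rk\sV}\to\sV$, which is an isomorphism at the generic point of $T'$. Its determinant is a nonzero section of $\det\sV$. Since $\deg\sV=0$, this section vanishes on no divisor. So the map is an isomorphism on a big open subset, hence everywhere.
\end{proof}

\section{Positivity of the direct images}\label{sec-pos}

The following setting covers both the Albanese map and the MRC fibration.

\begin{setting}\label{setting}
Let $(X,\Delta)$ be a projective klt pair with $-(K_X+\Delta)$ nef, and let $H$ be a big and base point free Cartier divisor on $X$. Let $\psi\colon X\dashrightarrow Y$ be an almost holomorphic fibration onto a projective variety of dimension $n>0$. This means that $\psi$ restricts to a proper surjective morphism with connected fibres between dense open subsets.

Replace $Y$ by a higher smooth projective model on which the rational map $y\mapsto[X_y]$ to the Hilbert scheme of $X$ is a morphism. The universal family over $Y$ is flat with integral generic fibre, so it is integral. It maps birationally to $X$, hence isomorphically over a big open subset $U\subset X_{\reg}$. We obtain a faithfully flat morphism of smooth varieties
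\[
\psi\colon U\longrightarrow Y^\circ:=\psi(U),
\]
with $Y^\circ$ open in $Y$. Let $\pi\colon M\to X$ be a projective resolution which is an isomorphism over $U$ and on which $\psi$ becomes a morphism. We regard $U$ as an open subset of $M$, write $H$ for $\pi^*H$, and define $B$ by
\[
K_M+B=\pi^*(K_X+\Delta).
\]
Then $-(K_M+B)$ is nef and $B|_U\ge0$. The pair $(M,B)$ is sub-klt: its discrepancies are $>-1$, but $B$ need not be effective. Finally, for $a\ge0$ we put
\[
\sE_a:=\psi_*\sO_U(aH),
\]
a quasi-coherent sheaf on $Y^\circ$. The generic point of $Y$ is denoted by $\eta$.
\end{setting}

\subsection{Direct images and fibre products}

Let $U^s\subset M^s$ be the $s$-fold fibre products over $Y$. On these spaces, and on their modifications, we write $p_i$ for the projections and $g$ for the map to $Y$. For a divisor $D$ on $M$ or on $U$ we put $D^{(s)}=\sum_ip_i^*D$.

The scheme $U^s$ is flat over $Y^\circ$ with geometrically integral generic fibre, so it is integral. It is the preimage of the diagonal under the flat morphism $U\times\dots\times U\to Y\times\dots\times Y$. Hence it is a local complete intersection, and adjunction gives
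\begin{equation}\label{eq-omega}
\omega_{U^s}\simeq\sO_{U^s}\bigl(K_U^{(s)}-(s-1)g^*K_Y\bigr).
\end{equation}
Wherever $\sE_a$ is locally free, flat base change and the projection formula give
\begin{equation}\label{eq-kunneth}
g_*\sO_{U^s}(aH^{(s)})\simeq\sE_a^{\otimes s}.
\end{equation}
Neither formula needs properness. The coherence of $\sE_a$ does need an argument.

\begin{lemma}\label{lem-coherent}
The sheaf $\sE_a$ is coherent and reflexive, with generic stalk $H^0(M_\eta,aH)\ne0$. Moreover $\sE_0=\sO_{Y^\circ}$.
\end{lemma}

\begin{proof}
The generic fibre $X_\eta$ is normal and projective, $U_\eta$ is big in it, and $M_\eta\to X_\eta$ is birational. So $aH$ has the same sections on all three. This identifies the generic stalk, which is finite-dimensional.

The sheaf $\psi^*\sE_a=p_{1*}p_2^*\sO_U(aH)$ is torsion-free of finite rank. Restriction to the $k$-th infinitesimal neighbourhood of the diagonal of $U^2$ maps it to a coherent sheaf on $U$. As $U^2$ is integral, no nonzero section vanishes to infinite order along the diagonal. The generic stalks of the kernels thus form a decreasing sequence of finite-dimensional spaces with zero intersection, and the map is injective for $k\gg0$. Hence $\psi^*\sE_a$ is coherent, and so is $\sE_a$ by faithful flatness.

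Since $\psi$ is flat, sections of the torsion-free sheaf $\sE_a$ extend across subsets of codimension $2$. So $\sE_a$ is reflexive. Finally, $\sE_0$ is a finite $\sO_{Y^\circ}$-algebra contained in $\CC(Y)$, and $Y^\circ$ is normal.
\end{proof}

For $b>0$ we fix a $\QQ$-divisor $\mu_b$ on $Y$ such that $(\rk\sE_b)\mu_b$ is integral and represents $\det\sE_b$ on $Y^\circ$.

\subsection{The main estimate}

We use the Kawamata--Viehweg theorem in the following form. Let $g\colon W\to Y$ be a morphism of smooth projective varieties, and let $Q$ be a divisor on $W$. Suppose that $Q-K_W$ is $\QQ$-linearly equivalent to the sum of a nef and big $\QQ$-divisor and a simple normal crossing $\QQ$-divisor with coefficients in $[0,1)$. Then $H^i(W,Q)=0$ and $R^ig_*\sO_W(Q)=0$ for $i>0$.

\begin{prop}\label{prop-main}
In the General Setting~\ref{setting}, for all integers $a,b>0$ there is a rational number $\varepsilon>0$ such that
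\[
\sE_a\succcurlyeq\frac ab\,\mu_b+\frac1\varepsilon K_Y.
\]
\end{prop}

\begin{proof}
Replacing $Y^\circ$ by a big open subset and $U$ by its preimage, we may assume that $\sE_a$ and $\sE_b$ are locally free. We will find $\varepsilon\in(0,1)$ such that, for every $\QQ$-divisor $\theta$ on $Y$,
\begin{equation}\label{eq-step}
\sE_a\succcurlyeq\theta\quad\Longrightarrow\quad
\sE_a\succcurlyeq(1-\varepsilon)\theta+\frac{\varepsilon a}{b}\,\mu_b+K_Y.
\end{equation}
This suffices. Indeed, by Lemma~\ref{lem-basic}(c) there is a first lower bound $\theta_0$. Iterating \eqref{eq-step} produces lower bounds which converge to $\frac ab\mu_b+\frac1\varepsilon K_Y$, and the same lemma lets us pass to the limit.

\paragraph{(A) The determinant section and the choice of $\varepsilon$.}
Let $\ell=\rk\sE_b$. By \eqref{eq-kunneth}, the antisymmetrization $\det\sE_b\to\sE_b^{\otimes\ell}$ is a nonzero section
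\[
\sigma\in H^0\bigl(U^\ell,\ bH^{(\ell)}-\ell g^*\mu_b\bigr).
\]
By Lemma~\ref{lem-coherent} it is regular on the whole generic fibre $M_\eta^\ell$. A product of sub-klt pairs is sub-klt, as one sees on a product of log resolutions. So $(M_\eta^\ell,B^{(\ell)})$ is sub-klt, and we can fix a rational $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq-eps}
\Bigl(M_\eta^\ell,\ B^{(\ell)}+\frac{\varepsilon a}{b}\operatorname{div}\sigma\Bigr)\quad\text{is sub-klt.}
\end{equation}

\paragraph{(B) A boundary on the fibre product.}
Assume that $\sE_a\succcurlyeq\theta$. Fix a very ample divisor $A$ on $Y$ and a rational $\delta\in(0,1-\varepsilon)$, and put
\[
t=1-\varepsilon-\delta,\qquad
\theta_\delta=t(\theta-\delta A)+\frac{\varepsilon a}{b}\,\mu_b+K_Y.
\]
Let $s$ be a sufficiently divisible multiple of $\ell$. We consider two sections on $U^s$.
\begin{itemize}
\item The section $\sigma_s$ of $bH^{(s)}-sg^*\mu_b$ is the product of $s/\ell$ copies of $\sigma$, one on each block of $\ell$ factors.
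\item The section $\tau$ of $aH^{(s)}+sg^*(\delta A-\theta)$ corresponds, by \eqref{eq-kunneth}, to a general element of a finite-dimensional space of sections which generically generates $\sE_a^{\otimes s}(s(\delta A-\theta))$.
\end{itemize}
The pair $(M_\eta^s,B^{(s)}+\frac{\varepsilon a}{b}\operatorname{div}\sigma_s)$ is a product of copies of \eqref{eq-eps}, so it is sub-klt. Since $H$ is base point free, Lemma~\ref{lem-coherent} shows that $\tau$ moves in a base point free linear system on the part of $M^s$ lying over a dense open subset of $Y$. As $t<1$, Bertini's theorem on a log resolution shows that
\begin{equation}\label{eq-klt}
\Bigl(M_\eta^s,\ B^{(s)}+\frac{\varepsilon a}{b}\operatorname{div}\sigma_s+t\operatorname{div}\tau\Bigr)\quad\text{is sub-klt.}
\end{equation}

Let $\rho\colon W\to M^s$ be a projective resolution of the closure of $U^s$. View $\sigma_s$ and $\tau$ as rational sections on $W$, and define on $W$
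\[
\Gamma=B^{(s)}+\frac{\varepsilon a}{b}\operatorname{div}\sigma_s+t\operatorname{div}\tau.
\]
We choose $W$ so that $\Gamma$ has simple normal crossing support. The divisor $\Gamma$ is effective on $\rho^{-1}(U^s)$, and
\begin{equation}\label{eq-gamma}
\Gamma\sim_\QQ B^{(s)}+(1-\delta)aH^{(s)}+sg^*(K_Y-\theta_\delta).
\end{equation}

\paragraph{(C) Vanishing and global generation.}
Define an integral divisor on $W$ and a coherent sheaf on $Y$ by
\[
P=K_W+(aH-K_M)^{(s)}+sg^*(K_Y-\theta_\delta),\qquad
\sG=g_*\sO_W(P-\lfloor\Gamma\rfloor).
\]
By \eqref{eq-gamma},
\[
P-\lfloor\Gamma\rfloor\ \sim_\QQ\ K_W+\{\Gamma\}+\delta aH^{(s)}-(K_M+B)^{(s)}.
\]
The divisor $-(K_M+B)^{(s)}$ is nef. The divisor $H^{(s)}$ is nef and big on $W$, because $|H|$ defines a generically finite morphism on $M$ and the $p_i$ are dominant. We apply the vanishing theorem to $P-\lfloor\Gamma\rfloor+jg^*A$ and obtain $H^i(Y,\sG(jA))=0$ for all $i>0$ and $j\ge0$. By Castelnuovo--Mumford regularity, $\sG(nA)$ is globally generated.

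\paragraph{(D) Comparison with $\sE_a^{\otimes s}$ and conclusion.}
Over $U^s$ we have $\lfloor\Gamma\rfloor\ge0$. We also have the trace map $\rho_*\omega_W\to\omega_{U^s}$ there. It is injective, since it is a generic isomorphism and its source is torsion-free. With \eqref{eq-omega} this gives
\[
\rho_*\sO_W(P-\lfloor\Gamma\rfloor)\big|_{U^s}\ \hookrightarrow\ \sO_{U^s}\bigl(aH^{(s)}+g^*(K_Y-s\theta_\delta)\bigr).
\]
Restricting sections to $\rho^{-1}(U^s)$ and using \eqref{eq-kunneth}, we obtain
\begin{equation}\label{eq-incl}
\sG|_{Y^\circ}\ \hookrightarrow\ \sE_a^{\otimes s}(K_Y-s\theta_\delta).
\end{equation}
On the generic fibre $W_\eta$ we have
\[
P-\lfloor\Gamma\rfloor\sim aH^{(s)}+\bigl(K_{W_\eta/M_\eta^s}-\lfloor\Gamma\rfloor\bigr),
\]
and the divisor in parentheses is effective by \eqref{eq-klt}. Hence $\rk\sG\ge h^0(M_\eta^s,aH^{(s)})=(\rk\sE_a)^s$, and \eqref{eq-incl} is a generic isomorphism.

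It follows that $\sE_a^{\otimes s}(K_Y+nA-s\theta_\delta)$ is generically generated for all sufficiently divisible $s$. The divisor $K_Y+nA$ does not depend on $s$, so $\sE_a\succcurlyeq\theta_\delta$. Letting $\delta\to0$ gives \eqref{eq-step}, by Lemma~\ref{lem-basic}(c).
\end{proof}

Following \cite{Cao19,CH19}, we normalize the direct images. For $m\ge0$ put
\begin{equation}\label{eq-Vm}
r=\rk\sE_1,\qquad L=r\mu_1|_{Y^\circ},\qquad \sV_m=\sE_{rm}(-mL).
\end{equation}

\begin{cor}\label{cor-main}
In the General Setting~\ref{setting} the following hold.
\begin{itemize}
\item[\rm(a)] A nonzero section of $K_Y$ has no zeros on $Y^\circ$.
\item[\rm(b)] If $K_Y$ is pseudoeffective, then every $\sV_m$ is balanced.
\end{itemize}
\end{cor}

\begin{proof}
(a) Take $a=b=1$, pull the inequality back to $U$, and compute degrees on $X$ by Lemma~\ref{lem-basic}(b). The terms in $\mu_1$ cancel, which leaves $\deg\psi^*K_Y\le0$. So an effective canonical divisor of $Y$ pulls back to zero on $U$, and therefore misses $Y^\circ$.

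(b) Let $m>0$. By Lemma~\ref{lem-basic}(c) we may drop the term $\frac1\varepsilon K_Y$. The case $(a,b)=(rm,1)$ gives $\sE_{rm}\succcurlyeq mL$, that is, $\sV_m\succcurlyeq0$. The case $(a,b)=(1,rm)$ gives $\sO(mL)\succcurlyeq\mu_{rm}$ on taking determinants, that is, $(\det\sV_m)^{-1}\succcurlyeq0$.
\end{proof}

Part (a) is a form of a theorem of Q.~Zhang \cite{Zha05}; compare \cite{CZ13}.

\section{Albanese map of \texorpdfstring{$X$}{X}}\label{sec-alb}

Let $X$ be of semi-Fano type, and let $\Alb_X$ be the Albanese variety of a resolution of $X$. The singularities of $X$ are rational \cite[Theorem 5.22]{KM98}, so $f=\alb_X$ is a morphism \cite[Lemma 8.1]{Kaw85}. We may assume that $\Alb_X$ is not a point.

Let $X\to\bar Y\to\Alb_X$ be the Stein factorization of $f$. We apply the General Setting~\ref{setting} to $X\to\bar Y$, with $H$ very ample. Thus $Y\to\bar Y$ is birational, and the composite $\alpha\colon Y\to\Alb_X$ is generically finite onto its image.

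\subsection{Surjectivity and connectedness of fibres}

These two properties were first proved in \cite{Zha05}. Here they follow from Corollary~\ref{cor-main}(a) and the classical Gauss map argument \cite[\S10]{Uen75}.

\begin{lemma}\label{lem-alb}
The divisor $K_Y$ has a nonzero section, $\bar Y=\Alb_X$, and $\alpha$ identifies $Y^\circ$ with a big open subset of $\Alb_X$.
\end{lemma}

\begin{proof}
Some invariant $n$-form on $\Alb_X$ has a nonzero pullback $\omega\in H^0(Y,K_Y)$. By Corollary~\ref{cor-main}(a), evaluation at any point of $Y^\circ$ is injective on $H^0(Y,K_Y)$. So $\omega$ has no zeros on $Y^\circ$, and every invariant $n$-form pulls back to a constant multiple of $\omega$.

This says that, for $y\in Y^\circ$, the differential $d\alpha_y$ is injective and its image in the Lie algebra of $\Alb_X$ has constant Pl\"ucker coordinates. An invariant $1$-form which annihilates this fixed subspace pulls back to zero on $M$, so it is zero. Hence $n=\dim\Alb_X$, and $\alpha$ is \'etale on $Y^\circ$.

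The birational morphism $Y^\circ\to\bar Y$ is therefore quasi-finite, so it is an open immersion by Zariski's main theorem. Every prime divisor of $\bar Y$ is dominated by a prime divisor of $X$, and the latter meets $U$. Thus $Y^\circ$ is big in $\bar Y$. By purity of the branch locus, $\bar Y\to\Alb_X$ is \'etale, so $\bar Y$ is an abelian variety. The universal property of $\Alb_X$ gives a section of this connected cover, which is thus an isomorphism.
\end{proof}

\subsection{Local constancy}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $j\colon Y^\circ\hookrightarrow\Alb_X$ be the inclusion, and extend $L$ to a divisor on $\Alb_X$. Since $U$ is big in $X$, we have
\[
j_*\sV_m=f_*\sO_X\bigl(m(rH-f^*L)\bigr).
\]
By Lemma~\ref{lem-alb} and Corollary~\ref{cor-main}(b), these sheaves are reflexive and balanced. By Proposition~\ref{prop-flat} and Theorem~\ref{thm-simpson}, they are vector bundles with flat connections, and the multiplication of the graded algebra $\bigoplus_{m\ge0}j_*\sV_m$ is parallel.

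The pullback of this algebra to the universal cover $\CC^q$ is therefore $R\otimes_\CC\sO_{\CC^q}$, where $R$ is its fibre at a base point. The group $\pi_1(\Alb_X)$ acts by translations on $\CC^q$ and by graded algebra automorphisms on $R$. As $rH-f^*L$ is $f$-ample, $X$ is the relative $\Proj$ of $\bigoplus_mj_*\sV_m$. Hence
\[
X\simeq(\CC^q\times F)/\pi_1(\Alb_X),\qquad F=\Proj R,
\]
with the diagonal action. The fibre $F$ is connected because $\bar Y=\Alb_X$, and it is normal because $X$ is.
\end{proof}

\section{MRC fibration of \texorpdfstring{$X$}{X} when the smooth locus is simply connected}\label{sec-mrc}

Let $(X,\Delta)$ be a projective klt pair with $-(K_X+\Delta)$ nef and $\pi_1(X_{\reg})=\{1\}$. We recall the standard facts on its MRC fibration $X\dashrightarrow Y$; see also \cite[\S2.2]{MW21}. It is almost holomorphic \cite{Cam92,KMM92}. Its general fibre is rationally connected, since for klt pairs this is equivalent to rational chain connectedness \cite[Corollary 1.5]{HM07}. Its base is not uniruled \cite{GHS03}, so every smooth projective model of $Y$ has pseudoeffective canonical divisor \cite{BDPP13}.

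\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $n=\dim Y$ and $d=\dim X-n$. If $n=0$ there is nothing to prove, so let $n>0$. Fix a very ample divisor $H$ on $X$.

\paragraph{Step 1: Triviality of the direct images.}
By \cite[Corollary 1.4.3]{BCHM10} there is a projective birational morphism $\gamma\colon X'\to X$, with $X'$ terminal, such that $K_{X'}+\Delta'=\gamma^*(K_X+\Delta)$ for an effective $\Delta'$. We use this model only because it is smooth in codimension $2$ \cite[Corollary 5.18]{KM98}. The morphism $\gamma$ is an isomorphism over a big open subset of $X_{\reg}$. This subset is simply connected, and it is a dense Zariski open subset of $X'_{\reg}$. Hence $\pi_1(X'_{\reg})=\{1\}$.

We apply the General Setting~\ref{setting} to $(X',\Delta')$, to the divisor $\gamma^*H$ (again written $H$), and to $\psi\colon X'\dashrightarrow Y$. Let $r$, $L$ and $\sV_m$ be as in \eqref{eq-Vm}. By Corollary~\ref{cor-main}(b) and Lemma~\ref{lem-basic}(a), the reflexive sheaf $\psi^*\sV_m$ on $U$ is balanced. Corollary~\ref{cor-trivial}, applied to its reflexive extension to $X'$, shows that it is trivial.

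Since $\psi_*\sO_U=\sO_{Y^\circ}$, the projection formula shows that $\sV_m$ is trivial on its locally free locus, hence on $Y^\circ$ by reflexivity. Moreover $H^0(Y^\circ,\sO)=H^0(U,\sO)=\CC$. Therefore
\begin{equation}\label{eq-trivial}
\sV_m=R_m\otimes_\CC\sO_{Y^\circ},\qquad\text{where}\quad
R_m:=H^0(Y^\circ,\sV_m)=H^0\bigl(U,m(rH-\psi^*L)\bigr).
\end{equation}
In particular
\begin{equation}\label{eq-growth}
\dim R_m=\rk\sE_{rm}=h^0(M_\eta,rmH)=O(m^d).
\end{equation}

\paragraph{Step 2: Decomposition of $X$.}
Put $R'=H^0(Y^\circ,L)$. By \eqref{eq-trivial} we have $\sE_r=R_1\otimes_\CC\sO_{Y^\circ}(L)$. So multiplication of sections is an isomorphism
\begin{equation}\label{eq-segre}
R_1\otimes_\CC R'\ \xrightarrow{\ \simeq\ }\ H^0(U,rH)=H^0(X,rH).
\end{equation}
Since $|rH|$ is base point free, $R_1$ has no base point on $U$, and $R'$ has none on $Y^\circ=\psi(U)$. They define morphisms
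\[
u\colon U\to\PP(R_1),\qquad v\colon Y^\circ\to\PP(R').
\]
Let $F$ and $Z$ be the closures of their images. The Hilbert function of $F$ is bounded by $\dim R_m$, so $\dim F\le d$ by \eqref{eq-growth}. Clearly $\dim Z\le n$.

Embed $X$ by the very ample system $|rH|$. By \eqref{eq-segre}, the resulting map $U\to X\hookrightarrow\PP(R_1\otimes R')$ is $(u,v\circ\psi)$ followed by the Segre embedding. Thus $X$ is a closed subvariety of the variety $F\times Z$. Since $\dim(F\times Z)\le d+n=\dim X$, we conclude that
\[
X=F\times Z.
\]
In particular $F$ and $Z$ are normal, of dimensions $d$ and $n$.

A general fibre of the MRC fibration is closed of dimension $d$ and lies in some $F\times\{z\}$, so it equals $F\times\{z\}$. Hence $F$ is rationally connected, $v$ is birational, and $X\to Z$ is the MRC fibration.

\paragraph{Step 3: Triviality of $K_Z$.}
The restriction of $K_X+\Delta$ to a general fibre of $X\to F$ has the form $K_Z+\Delta_Z$, with $\Delta_Z\ge0$ and $-(K_Z+\Delta_Z)$ nef. A resolution of $Z$ has pseudoeffective canonical divisor, so $\deg K_Z\ge0$. It follows that $\Delta_Z=0$ and that $-K_Z$ is a nef $\QQ$-Cartier divisor of degree $0$. Thus $K_Z\equiv0$, and a multiple of $K_Z$ lies in the abelian variety $\Pic^0(Z)$.

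Since $X_{\reg}=F_{\reg}\times Z_{\reg}$, the manifold $Z_{\reg}$ is simply connected. So the class group $\operatorname{Cl}(Z)=\Pic(Z_{\reg})$ is torsion-free, because a nonzero torsion class would define a nontrivial connected cyclic \'etale cover. An abelian variety without torsion is a point, so $\Pic^0(Z)=0$. Hence $K_Z$ is a torsion class, and therefore $K_Z\sim0$.
\end{proof}

\end{document}
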